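# Buffon machines halt quickly: a short proof of the Flajolet–Pelletier–Soria theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flajolet, Pelletier and Soria stated that the Poisson and logarithmic laws can be sampled exactly from a coin of unknown bias, using one string register and a number of random bits with exponential tails. We prove this for their own machines from one observation: from every state, the machine halts within four steps with probability at least λ(1−λ)²/2. The original argument goes through a tail bound for a general schema based on tries. We show that this bound is false, find the correct order of decay, and repair the schema.

## 1. The theorem and earlier work

A machine has two independent sources of independent bits. A *flip* is a fair bit. A *toss* equals 1 with an unknown probability λ ∈ (0,1). The *cost* C is the total number of flips and tosses. A simulation is *strong* if its output has exactly the required law and C has exponential tails: Pr(C > m) ≤ Aρ^m for some A and ρ < 1, which may depend on λ.

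The first of the main results listed by Flajolet, Pelletier and Soria (FPS) is [1, Theorem 2.2], with which they answer a question of Knuth and Yao [3]. We prove it in full, with an explicit bound.

**Theorem 1.** *For every λ ∈ (0,1), the Poisson and logarithmic laws*

$$e^{-\lambda}\frac{\lambda^n}{n!}\quad(n\ge0),\qquad\qquad \frac{1}{\log\frac1{1-\lambda}}\cdot\frac{\lambda^n}{n}\quad(n\ge1)$$

*have strong simulations by the von Neumann machines ΓVN[R] and ΓVN[S] of FPS. Besides the output counter, each machine uses a single string register. For both, and for all integers k ≥ 0,*

$$\Pr(C>8k)\le\Bigl(1-\tfrac12\lambda(1-\lambda)^2\Bigr)^k .$$

### Previous results

Sampling by comparing uniform random numbers is due to von Neumann [2]. Knuth and Yao [3] made it exact by generating digits only when needed; see also Karney [9].

FPS deduce Theorem 1 from their Theorem 2.1, which analyses a schema that sorts all the uniform numbers in a digital tree, or trie. Their proof is a sketch. It derives a nonlinear functional equation for the path length of the trie, and asserts that large deviation estimates then give exponential tails. That step cannot be completed, because its conclusion is false (Theorem 3(c) below).

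The simplest correct method I know for such tail bounds is that of Nacu and Peres [4, Propositions 11–16]. One decomposes the cost into random sums of i.i.d. pieces, proves exponential tails for the pieces and for their number, and combines these by a Chernoff bound. Their samplers for power series use the binary expansions of the coefficients.

Other samplers for power series appear in [5, 6]. Duchon and Duvignau [7] sample Poisson(1) using small integers, and Lumbroso and Soria [8] announced a fast Poisson simulator. I know of no complete published proof of the tail bound for the one-register machines.

### What is new

The machines are those of FPS. The contributions here are:

- A proof of Theorem 1 whose tail estimate takes one paragraph. It uses no tries, functional equations, random sums or exponential moments. Section 2 is the entire proof and relies on no outside result.
- Proofs, by the same observation, of the two lists of strongly realizable functions in [1, Theorems 2.3 and 4.2] (Sections 3 and 5).
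- A corrected form of the theorem on the general schema (Section 4). We prove its distributional assertions, disprove its tail assertion, and obtain exponential tails by changing the acceptance test.

Section 5 also identifies a hypothesis missing from the general integrator [1, Theorem 4.1].

## 2. Proof of Theorem 1

### The machines

A *trial* counts the number N of 1s tossed before the first 0, and examines independent uniform numbers U₁, …, U_N in [0,1].

- Machine R accepts if U₁ < ⋯ < U_N. This includes N = 0 and N = 1.
- Machine S accepts if N ≥ 1 and U₁ is the largest.

Trials are repeated until one is accepted, and its N is returned.

Each new number is compared with just one *reference*: its predecessor in R, and U₁ in S. The register w, with cursor i, holds the known binary digits of the reference. This is the "one branch of the trie" that FPS retain. We make each comparison immediately after the corresponding toss, which changes only the order in which bits are requested.

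```
repeat                                        (one trial)
    N := 0;  w := empty;  ok := true
    while toss = 1 do
        N := N + 1
        if N ≥ 2 then                         (one comparison)
            i := 0
            repeat                            (one digit step)
                i := i + 1
                if w has no i-th digit then append a flip to w
                v := flip
            until v ≠ w[i]
            R:  ok := ok and (v = 1);  w := w[1] … w[i−1] v
            S:  ok := ok and (v = 0)
until ok (and, for S, N ≥ 1)
return N
```

### The cost

We use a standard principle (see [11, §10.11]).

> **Halting principle.** Suppose that, whatever its history, a process halts within r more steps with conditional probability at least ε. Then its number of steps T satisfies Pr(T > rk) ≤ (1−ε)^k.

Indeed, Pr(T > r(k+1)) ≤ (1−ε) Pr(T > rk).

Call a *step* either a toss or a digit step. A step uses at most two random bits, so C ≤ 2T.

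Take any history. If a comparison is under way, the next step ends it with probability 1/2, because v is a fresh flip. The machine is then about to toss. **If the next three tosses are 0, 1, 0, it halts.** The first 0 ends the current trial. If that trial is rejected, the tosses 1, 0 form a trial with N = 1, which needs no comparison and which both machines accept. So the principle applies with r = 4 and ε = λ(1−λ)²/2, giving the stated bound.

### The output law

Imagine the numbers U₁, U₂, … of each trial drawn in advance. Let "append a flip" read the next digit of the reference, and let "v := flip" read digit i of U_N. Then w consists of exactly those digits of the reference that have been read. The update in R preserves this, since w[1]…w[i−1]v are the digits of U_N just read.

No digit is read twice, and the past determines which digit is read next. The digits read are therefore independent fair bits, so this describes the machine faithfully.

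At the first differing digit, v = 1 exactly when U_N exceeds the reference. Hence the code performs the stated tests. By symmetry, n uniform numbers pass with probability a_n = 1/n! for R, and a_n = 1/n for S (with a₀ = 0). A trial thus has length n and is accepted with probability (1−λ)λⁿa_n. Trials are independent, so

$$\Pr(\text{output}=n)=\frac{a_n\lambda^n}{P(\lambda)},\qquad P(\lambda)=\sum_{n\ge0}a_n\lambda^n. \tag{1}$$

Here P(λ) = e^λ for R and P(λ) = log(1/(1−λ)) for S. ∎

**Remarks.** Adding m independent outputs of R gives Poisson(mλ), with exponential tails by a union bound.

Both machines can also be made faster. Abandon a trial at its first failed comparison, and in S start from N = 1. The acceptance probabilities remain proportional to a_nλⁿ, and the machine now halts at the first toss equal to 0. Taking r = 2 and ε = (1−λ)/2 gives Pr(C > 4k) ≤ ((1+λ)/2)^k.

## 3. Exponentials, logarithms and trigonometric functions

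A strong simulation of a function f is a strong simulation of a coin of bias f(x), using tosses of bias x.

**Corollary 2** ([1, Theorem 2.3]). *The following functions have strong simulations on (0,1):*

$$e^{-x},\quad e^{x-1},\quad (1-x)e^x,\quad xe^{1-x},$$

$$\frac{x}{\log\frac1{1-x}},\quad \frac{1-x}{\log\frac1x},\quad (1-x)\log\frac1{1-x},\quad x\log\frac1x,$$

$$\cos x,\quad \frac{1-x}{\cos x},\quad \frac{x}{\tan x},\quad (1-x)\tan x .$$

*Proof.* Modify R to test U₁ < U₂ > U₃ < ⋯, and to accept only even N, or only odd N. André's theorem [12] says that the exponential generating functions of these permutations are sec x and tan x respectively. These are therefore the functions P in (1).

The cost argument is unchanged in the odd case. In the even case, use the tosses 0, 0 in place of 0, 1, 0.

For each of the four machines, the first trial is accepted with probability (1−x)P(x). The output is 0 with probability 1/P(x) when P is e^x or sec x. It is 1 with probability x/P(x) in the other two cases. This gives eight of the functions. Complementing the tosses in R and S replaces x by 1−x and gives the other four. ∎

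## 4. Arbitrary classes of permutations

Let 𝒫 be a nonempty class of permutations with P_n members of size n. Put a_n = P_n/n! and P(λ) = Σ a_nλⁿ.

A trial of the *trie schema* of FPS draws N as before. It reads, for each of U₁, …, U_N, the shortest prefix that distinguishes it from all the others. It accepts if the order type of the numbers lies in 𝒫.

Let ω_n be the total length of these prefixes for n numbers, with ω₀ = ω₁ = 0, and let h_n(q) = E q^{ω_n}. Let K be the number of trials and F the total number of flips.

Theorem 2.1 of [1] asserts (a) and (b) below, and also that F has exponential tails. Its printed recurrence for h_n omits a factor qⁿ.

**Theorem 3.** *Let λ ∈ (0,1).*

**(a)** *The output has law (1). With s = (1−λ)P(λ), we have Pr(K = k) = (1−s)^{k−1}s and E K = 1/s.*

**(b)** *For |q| ≤ 1, we have E q^F = H⁺/(1−H⁻), where*

$$H^+=(1-\lambda)\sum_n a_nh_n(q)\lambda^n,\qquad H^-=(1-\lambda)\sum_n(1-a_n)h_n(q)\lambda^n .$$

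*The h_n are determined by h₀ = h₁ = 1 and*

$$h_n=(q/2)^n\sum_{j=0}^n\binom nj h_jh_{n-j}\qquad(n\ge2).$$

**(c)** *There are A and ρ < 1, depending on 𝒫 and λ, such that for all integers k ≥ 1,*

$$\Pr(F\ge k\log_2k)\ge\lambda^k,\qquad \Pr\bigl(F>4k\log_2(6k)\bigr)\le A\rho^k .$$

*Thus Pr(F > m) = exp(−Θ(m/log m)). All moments of F are finite, but F does not have exponential tails, for any 𝒫 or λ.*

**(d)** *Suppose P_n is computable. Replace the trie test by the following: flip until the first 1, say at flip J, and accept if the J-th binary digit of a_N is 1, writing 1 = 0.111…. Then (a) still holds and the simulation is strong.*

*Proof.* (a) The trials are independent, and each has length n and is accepted with probability (1−λ)λⁿa_n. These probabilities sum to s > 0.

(b) Permuting U₁, …, U_n preserves their joint law and ω_n, and acts transitively on order types. So ω_n is independent of the order type. An accepted trial therefore contributes H⁺ and a rejected one H⁻. Since |H⁻| ≤ 1−s, we may sum over the number of rejections to get H⁺/(1−H⁻). The recurrence follows by splitting the n numbers according to their first digits, which costs n flips.

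(c) *Lower bound.* Let the n prefixes have lengths ℓ₁, …, ℓ_n. They define disjoint dyadic intervals, so Σ 2^{−ℓ_j} ≤ 1. The AM–GM inequality gives ω_n ≥ n log₂ n. The first trial has N ≥ k with probability λ^k, which proves the bound.

*Upper bound.* Let M be the total number of tosses, and fix n₀ with a_{n₀} > 0. Count as one step a toss together with any test it triggers. From any state, the schema halts if the next tosses are 0 1^{n₀} 0 and the last test accepts. This has probability (1−λ)²λ^{n₀}a_{n₀}, so M has exponential tails by the halting principle.

Let successive trials take their numbers from one i.i.d. sequence U₁, U₂, …. Adding numbers can only lengthen the distinguishing prefixes, so M ≤ k implies F ≤ ω_k.

Following [10], insert U₁, …, U_k one at a time, and let D_j be the length of the prefix of U_j when it is inserted. An insertion lengthens at most one earlier prefix, to length at most D_j. Hence ω_k ≤ 2ΣD_j.

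We have D₁ = 0. For 2 ≤ j ≤ k, the event D_j = d requires U_j to differ from some earlier number first at digit d. Given the earlier numbers, this has probability at most k2^{−d}. Therefore

$$\mathbb E\bigl[2^{D_j/2}\mid U_1,\dots,U_{j-1}\bigr]\le k\sum_{d\ge1}2^{-d/2}\le3k .$$

It follows that E 2^{ω_k/4} ≤ (3k)^k. By Markov's inequality,

$$\Pr\bigl(F>4k\log_2(6k)\bigr)\le\Pr(M>k)+2^{-k}.$$

(d) The test, a device from [3], accepts with probability Σ_j 2^{−j}·(digit j of a_N) = a_N. So (a) is unchanged.

Fix n₀ and j such that digit j of a_{n₀} is 1, and count each random bit as a step. From any state, the current trial ends within two steps with probability at least (1−λ)/2. A new trial accepts in n₀+1+j steps with probability at least λ^{n₀}(1−λ)2^{−j}. The halting principle applies. ∎

The machine in (d) computes digits of P_n/n!, and we make no one-register claim for it. The machines of Theorem 1 escape the lower bound in (c) because they do not sort their numbers.

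## 5. Integrals

**Corollary 4** ([1, Theorem 4.2]). *For 0 ≤ x < 1, the functions*

$$\log(1+x),\qquad \arctan x,\qquad \tfrac12\arcsin x,\qquad \int_0^xe^{-t^2/2}\,dt$$

*have strong simulations. The first two use one register, the third a register and a stack, and the fourth two registers.*

The constructions are those of FPS, with the register of machine S in place of their "bag". A bag query also ends with probability 1/2 at each step, so the proof applies equally to their version.

*Proof.* Keep one uniform number U as a permanent reference. Given U, the tests V < U, with fresh uniform V, are independent coins of bias U. Conjunctions of these tests, tosses and flips give coins of bias xU, (xU)², (xU)²/2 and x². Evaluate each conjunction starting with a toss, and stop at its first failure.

A machine for φ(t), run with t = xU, succeeds with probability ∫₀¹ φ(xu) du. One preliminary toss multiplies this by x, giving ∫₀ˣ φ(t) dt.

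We need three machines that use a coin of bias p. Corollary 2 gives e^{−p}. For the other two, let N count the 1s before the first 0.

- N is even with probability 1/(1+p).
- If two flips are made after each 1, heads and tails balance with probability $\sum_n(1-p)p^n\binom{2n}{n}4^{-n}=\sqrt{1-p}$. A stack keeps the score [13].

Taking φ(t) = 1/(1+t), 1/(1+t²) and e^{−t²/2} gives three of the functions. For the remaining one, use a flip to choose between the two summands of

$$\arcsin x=\int_0^x\frac{\sqrt{1-t^2}}{1+t}\,dt+\Bigl(1-\sqrt{1-x^2}\Bigr),$$

simulating the two factors of the integrand one after the other.

From any state, at most three comparisons and boundedly many other steps occur before the machine halts or begins a new conjunction. With probability at least 1/8, all these comparisons end at their next digit step. If the next two conjunctions then begin with a toss of 0, the machine halts. So the halting principle applies with ε = (1−x)²/8. ∎

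**The general integrator.** The same construction gives an exact, almost surely halting machine for ∫₀¹ φ(xu) du from any such machine for φ. Suppose the latter has mean cost c(t). Each of its tosses is replaced by one toss and at most one comparison, and a comparison uses at most four flips on average, even given U and the past. So the new mean cost lies between 1 and 5 times ∫₀¹ c(xu) du.

For x > 0, the mean cost is therefore finite exactly when c is integrable on (0,x). Theorem 4.1 of [1] asserts that the construction preserves finite mean cost without this hypothesis. The square-root machine for φ(t) = √t, which has c(t) ≥ 1/t, shows that the hypothesis is needed.
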